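\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{cnj}{Conjecture}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Fib}{\mathsf F}
\newcommand{\Luc}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\NN}{\operatorname{N}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Biquadratic fields with one indecomposable element]{Real biquadratic fields with one indecomposable element and a conjecture of Man}
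\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B39, 11E12, 11H06, 11R16, 11R27, 11R80}
\keywords{indecomposable elements, biquadratic field, totally positive unit, Lucas numbers}

\begin{document}

\begin{abstract}
We determine, up to finitely many exceptions, the real biquadratic fields in which every totally positive integer is a sum of totally positive units. They are the fields $\Q(\sqrt5,\sqrt{d_k})$ for which $d_k=(\Luc_{12k}-3)(\Luc_{12k}+1)$ is squarefree, where $\Luc_n$ denotes the Lucas numbers. Man conjectured that only finitely many real biquadratic fields have a bounded number of indecomposable elements. We show that the corresponding statement for orders is false, and that the conjecture itself is false unless Wall--Sun--Sun primes are far more common than predicted. We also prove the conjecture for every family of fields whose smallest quadratic subfields have discriminant tending to infinity.
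\end{abstract}

\maketitle

\section{Introduction}

A totally positive integer of a totally real number field $K$ is \emph{indecomposable} if it is not a sum of two totally positive integers. Such elements appear in Siegel's proof \cite{Siegel} that $\Q$ and $\Q(\sqrt5)$ are the only totally real fields in which all totally positive integers are sums of integral squares. They have since become a standard tool for estimating the ranks of universal quadratic lattices \cite{BK,KT,KYZ,Man}. Up to multiplication by totally positive units there are finitely many of them, and we write $\iota(K)$ for their number. We define $\iota(\OO)$ in the same way for an order $\OO$. Thus $\iota(K)=1$ exactly when every totally positive integer is a sum of totally positive units.

It is natural to ask whether $\iota(K)$ can stay bounded as the discriminant $\Delta_K$ grows. In degree two the indecomposable elements are given by continued fractions \cite{DS}, and there are infinitely many fields with $\iota(K)=1$. In higher degree most of the known results are lower bounds. Man \cite{Man} showed that $\iota(K)$ exceeds a power of $\Delta_K$ for almost all real multiquadratic fields of a given degree. Recent lower bounds for the closely related ranks of universal lattices are found in \cite{KKOY,Oller,Yatsyna}. Man also constructed biquadratic families with $\iota(K)\asymp\Delta_K^{1/8}$, suggested that these are among the fields with the fewest indecomposable elements, and proposed the following.

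\begin{cnj}[{\cite[Conjecture 1.7]{Man}}]
For each $R\in\N$, the set of real biquadratic fields $K$ with $\iota(K)\le R$ is finite.
\end{cnj}

The closest earlier work on this question is by Kala and Man \cite{KM}. They proved that $\iota(K)\gg\Delta_K^{1/12}$ if the unit signature rank of $K$ is at least $3$. They also found a family of fields containing $\sqrt5$ with $\iota(K)\asymp\log\Delta_K$, which is infinite provided that a certain exponentially growing sequence takes infinitely many squarefree values. Both results are consistent with the conjecture.

In this paper we show that $\iota(K)$ can be equal to $1$, and we determine when this happens. Let $\Fib_n$ and $\Luc_n$ be the Fibonacci and Lucas numbers, let $\varphi=\frac{1+\sqrt5}2$, and for $k\in\N$ put
\[
d_k:=(\Luc_{12k}-3)(\Luc_{12k}+1),\qquad K_k:=\Q(\sqrt5,\sqrt{d_k}),\qquad \OO_k:=\Z\Big[\varphi,\frac{1+\sqrt{d_k}}2\Big].
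\]

\begin{thm}\label{thm:main}
\begin{enumerate}[label=(\arabic*)]
\item We have $\iota(\OO_k)=1$ for every $k\in\N$, and these orders lie in infinitely many distinct biquadratic fields. If $d_k$ is squarefree, then $\OO_k$ is the ring of integers of $K_k$, so $\iota(K_k)=1$.
\item Conversely, all but finitely many real biquadratic fields $K$ with $\iota(K)=1$ are of the form $K_k$ with $d_k$ squarefree.
\end{enumerate}
\end{thm}

Theorem \ref{thm:main} is unconditional. It disproves the analogue of Man's conjecture for orders. It also shows that the case $R=1$ of the conjecture is \emph{equivalent} to the assertion that only finitely many $d_k$ are squarefree. The first three terms,
\[
d_1=11\cdot17\cdot19\cdot29,\quad d_2=3\cdot17\cdot19\cdot107\cdot199\cdot521,\quad d_3=53\cdot109\cdot3571\cdot5779\cdot9349,
\]
are squarefree, and our next theorem explains why a positive proportion should be. Let $z(m)$ be the least $n\in\N$ with $m\mid\Fib_n$. A prime $q$ is a \emph{Wall--Sun--Sun prime} if $q^2\mid\Fib_{z(q)}$. The standard heuristic predicts about $\log\log x$ such primes up to $x$, and extensive searches have found none \cite{CDP,MR}.

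\begin{thm}\label{thm:wss}
Suppose that the sum of $1/z(q)$ over the Wall--Sun--Sun primes converges. This holds in particular if, for some $\delta>0$, there are $O((\log x)^{1-\delta})$ such primes up to $x$. Then
\[
\#\{K\text{ real biquadratic}\mid \Delta_K\le X,\ \iota(K)=1\}\asymp\log X,
\]
and Man's conjecture is false for every $R$.
\end{thm}

\begin{rmk}
We do not obtain an unconditional disproof of the conjecture for maximal orders. By Theorem \ref{thm:main}, a disproof for $R=1$ has to produce infinitely many squarefree terms of the linear recurrence sequence $d_k$, and we are unable to do this without a hypothesis.
\end{rmk}

The fields $K_k$ share a quadratic subfield. The following unconditional bound shows that every infinite family with bounded $\iota(K)$ has an infinite subfamily with this property.

\begin{thm}\label{thm:log}
Let $K$ be a real biquadratic field, and let $D$ be the smallest discriminant of a quadratic subfield of $K$. Then $\iota(K)\gg\log D$, with an absolute implied constant.
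\end{thm}

The orders $\OO_k$ come from a construction that works over any real quadratic field $F$. We write $\iota^-(F)$ for the number of integers of signature $(+,-)$, modulo totally positive units, that are not sums of two integers of this signature.

\begin{thm}\label{thm:fam}
Let $F$ be a real quadratic field, let $u\in\OO_F$ be a totally positive unit of trace at least $4$, and put $T=\Tr_{F/\Q}(u)-1$. Let $\eps$ be a root of $x^2-Tx+1$, and suppose $\eps\notin F$. Then
\[
\iota(\OO_F[\eps])\le\iota(F)+\iota^-(F).
\]
If $F$ has a unit of norm $-1$, then $\iota(\OO_F[\eps])\le\iota(F)$.
\end{thm}

By letting $F$ vary, we improve the exponent $1/8$ of \cite{Man}.

\begin{thm}\label{thm:exp}
There are infinitely many real biquadratic fields $K$ with $\iota(K)\ll\Delta_K^{1/16}$. Under the $abc$ conjecture, $1/16$ can be replaced by any positive number.
\end{thm}

We briefly describe the method. We regard $K$ as a quadratic extension of $F$, and attach to a totally positive element a point of the plane, which records the ratio of its two conjugates over each real place of $F$. An $\OO_F$-basis consisting of units then decomposes all the elements whose points lie in a certain rectangle. Three such rectangles and their translates cover the plane, and this gives Theorem \ref{thm:fam}. The argument is a relative version of the cone decompositions used in \cite{KT,Man,KM}. For the converse, we construct indecomposable elements by lifting from the lattice $\OO_K/\OO_F$. If all of them are units, then the Galois symmetry leaves only one possible shape for the unit lattice. This shape yields a unit equation, which we solve.

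Section \ref{sect:pre} sets up the relative coordinates and the lifting. Theorems \ref{thm:fam} and \ref{thm:exp} and the first part of Theorem \ref{thm:main} are proved in Section \ref{sect:fam}, and Theorem \ref{thm:log} in Section \ref{sect:low}. We complete the classification in Section \ref{sect:one}, and prove Theorem \ref{thm:wss} in Section \ref{sect:sqf}.

\subsection*{Notations}
For a totally real field $F$ we use the following symbols.
\begin{center}
\begin{tabular}{rl}
$\OO_F$, $\OO_F^+$ & the integers and the totally positive integers of $F$\\
$\OO_F^\times$, $\OO_F^{\times,+}$ & the units and the totally positive units of $\OO_F$\\
$\beta\prec\alpha$ & $\alpha-\beta$ is totally positive\\
$\beta\preceq\alpha$ & $\alpha-\beta$ is totally positive or zero
\end{tabular}
\end{center}
For $x=(x_1,x_2)\in\R^2$ we put $\nu(x):=|x_1x_2|$ and $\|x\|:=|x_1|+|x_2|$. Quadrants are open, and rectangles have sides parallel to the axes. The symbols $O$, $\ll$, $\gg$ and $\asymp$ have their usual meanings.

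\section{Preliminaries}\label{sect:pre}

\subsection{The setup}
Let $K$ be a real biquadratic field, and $F$ a quadratic subfield of discriminant $D$. Let $\alpha\mapsto\bar\alpha$ be the nontrivial automorphism of $K/F$. Fix an embedding $\sigma_1:K\to\R$ and an automorphism $\tau$ of $K$ that is nontrivial on $F$, and put $\sigma_2=\sigma_1\tau$. We write $\alpha_i=\sigma_i(\alpha)$ and $\bar\alpha_i=\sigma_i(\bar\alpha)$, so that the conjugates of $\alpha$ are $\alpha_1,\bar\alpha_1,\alpha_2,\bar\alpha_2$. An element $\alpha$ is viewed as the point $(\alpha_1,\alpha_2)\in\R^2$. In this way $\OO_F$ becomes a lattice of covolume $\sqrt D$. Define
\[
b(\alpha):=\alpha-\bar\alpha,\qquad \fb:=b(\OO_K),\qquad E:=\frac{\sqrt{\Delta_K}}{D},\qquad V:=E\sqrt D.
\]
The map $b:\OO_K\to\fb$ is $\OO_F$-linear with kernel $\OO_F$. Passing from the four conjugates to the coordinates $b(\alpha)_1,b(\alpha)_2,\bar\alpha_1,\bar\alpha_2$ preserves volume. Hence $\fb$ is a lattice in $\R^2$ of covolume $\sqrt{\Delta_K}/\sqrt D=V$. None of its nonzero points lies on an axis.

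The relative discriminant of $K/F$ has norm $E^2$, and $\OO_F[\alpha]$ has discriminant $b(\alpha)^2$ over $\OO_F$. So for $\alpha\in\OO_K\setminus F$ we have
\begin{equation}\label{eq:disc}
\nu(b(\alpha))\in E\N,\qquad\text{and}\qquad \nu(b(\alpha))=E\iff\OO_K=\OO_F[\alpha]\iff\fb=\OO_F\,b(\alpha).
\end{equation}
Let $m$ be the minimum of $\nu$ on $\fb\setminus\{0\}$, and put $A:=V/m$. By \eqref{eq:disc} and Minkowski's theorem,
\begin{equation}\label{eq:A}
E\le m\le V,\qquad 1\le A\le\sqrt D.
\end{equation}

We also put $c(\alpha)_i:=\min(\alpha_i,\bar\alpha_i)$, so that
\[
\{\alpha_i,\bar\alpha_i\}=\{c(\alpha)_i,\ c(\alpha)_i+|b(\alpha)_i|\}.
\]
Thus $\alpha\succ0$ if and only if both coordinates of $c(\alpha)$ are positive. As $\alpha$ runs over the integers with a given value of $b(\alpha)$, the point $c(\alpha)$ runs over a translate of $\OO_F$. We choose such lifts by the following lemma.

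\begin{lem}\label{lem:box}
Every translate of $\OO_F$ in $\R^2$ meets the rectangle $(0,\sqrt D+1)\times(0,1]$. It also meets every open rectangle of area at least $2D$.
\end{lem}
\begin{proof}
On the translate, $x_1-x_2$ takes all values in a coset of $\sqrt D\,\Z$. Choose a point with $0\le x_1-x_2<\sqrt D$, and add a rational integer to obtain $0<x_2\le1$. This proves the first statement.

For the second, let the sides be $X$ and $Y$, and put $\kappa=(2\sqrt D/(\sqrt D+1))^{1/2}>1$. Minkowski's theorem gives a nonzero $\gamma\in\OO_F$ with $(\sqrt D+1)|\gamma_1|\le X/\kappa$ and $|\gamma_2|\le Y/\kappa$. By the first statement, every translate of $\gamma\OO_F$ meets every closed rectangle with sides $(\sqrt D+1)|\gamma_1|$ and $|\gamma_2|$.
\end{proof}

\subsection{Signed indecomposable elements}
A nonzero $b\in\fb$ is \emph{signed indecomposable} if it is not a sum of two elements of $\fb$ in the same quadrant as $b$. The group $\OO_F^{\times,+}$ permutes the signed indecomposable elements of each quadrant. The next lemma contains the facts about continued fractions that we need.

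\begin{lem}\label{lem:cf}
\begin{enumerate}[label=(\arabic*)]
\item Every signed indecomposable $b\in\fb$ satisfies $\nu(b)<2Dm$.
\item For every $X>0$ there is a signed indecomposable $b\in\fb$ with $X<b_1\le2X$ and $\nu(b)\le AV/4$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $e\in\fb$ with $\nu(e)=m$. The open rectangle with opposite corners $0$ and $b$ contains no point of $\OO_Fe$. Its area is therefore less than $2Dm$, by Lemma \ref{lem:box}.

(2) Call a $\Z$-basis $e,f$ of $\fb$ \emph{reduced} if $e_1,f_1>0$ and $e_2>0>f_2$. To see that one exists, take a pair with these signs and least absolute determinant. A further lattice point in the triangle $0,e,f$ could replace $e$ or $f$ and lower the determinant, so the pair is a basis.

Let $e,f$ be reduced. If $g=xe+yf\in\fb$ lies in the quadrant of $e$, then $xV=f_1g_2-f_2g_1>0$, so $x\ge1$. Hence $e$ is signed indecomposable, and by symmetry so is $f$. Moreover $V=f_1e_2+e_1|f_2|\ge2\sqrt{\nu(e)\nu(f)}$, which gives $\nu(e),\nu(f)\le V^2/(4m)=AV/4$.

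After multiplying by a totally positive unit of $F$, we may assume $e_1,f_1\le X$. Replace by $e+f$ the basis vector in the same quadrant as $e+f$, and repeat. The basis stays reduced, while $\max(e_1,f_1)$ tends to infinity and at most doubles in each step. So at some step it lies in $(X,2X]$.
\end{proof}

Suppose $0\prec\gamma\preceq\alpha$, and write $b=b(\alpha)\ne0$ and $c=c(\alpha)$. From $-\bar\alpha_i<\gamma_i-\bar\gamma_i<\alpha_i$ we obtain
\begin{equation}\label{eq:sum}
-c_i<\sgn(b_i)\,b(\gamma)_i<|b_i|+c_i\qquad(i=1,2).
\end{equation}

\begin{lem}\label{lem:lift}
Let $\alpha\in\OO_K^+$, suppose that $b=b(\alpha)$ is signed indecomposable, and put $\kappa=m/(2\nu(b))$. If $c(\alpha)_i\le\kappa|b_i|$ for $i=1,2$, then there is an indecomposable $\beta\in\OO_K^+$ with $\beta\preceq\alpha$ and $b(\beta)=b$.
\end{lem}
\begin{proof}
Let $\gamma\in\OO_K^+$ satisfy $\gamma\preceq\alpha$ and $b(\gamma)\ne0$. If $b(\gamma)$ and $b$ were in different quadrants, then \eqref{eq:sum} and $\kappa\le\frac12$ would give $\nu(b(\gamma))<\kappa(1+\kappa)\nu(b)<m$. So they are in the same quadrant. Now write $\alpha$ as a sum of indecomposable elements. Since $b$ is signed indecomposable, exactly one summand $\beta$ has $b(\beta)\ne0$, and then $b(\beta)=b$.
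\end{proof}

\subsection{The lattice of units}
For $\alpha\in K$ with $\alpha\bar\alpha\succ0$ we define
\[
p(\alpha):=\Big(\log\frac{\alpha_1}{\bar\alpha_1},\ \log\frac{\alpha_2}{\bar\alpha_2}\Big)\in\R^2.
\]
This is a homomorphism with kernel $F^\times$, and it satisfies
\begin{equation}\label{eq:sinh}
4\sinh^2\frac{p(\alpha)_i}2=\frac{(\alpha_i-\bar\alpha_i)^2}{\alpha_i\bar\alpha_i},\qquad
4\cosh^2\frac{p(\alpha)_i}2=\frac{(\alpha_i+\bar\alpha_i)^2}{\alpha_i\bar\alpha_i}.
\end{equation}
Put $\Gamma:=p(\OO_K^{\times,+})$ and $\ell:=2\log E$. The inequality in the following lemma is the familiar lower bound, going back to Remak, for the size of a unit in terms of a discriminant.

\begin{lem}\label{lem:gap}
Every nonzero $x\in\Gamma$ satisfies $x_1x_2\ne0$ and $\|x\|\ge\ell$. The group $\Gamma$ is invariant under the reflections $(x_1,x_2)\mapsto\pm(x_2,x_1)$.
\end{lem}
\begin{proof}
Let $x=p(w)$ with $w\in\OO_K^{\times,+}\setminus F$. Since $w$ has norm $1$, equations \eqref{eq:sinh} and \eqref{eq:disc} give
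\begin{equation}\label{eq:unit}
e^{\|x\|/2}\ge4\Big|\sinh\frac{x_1}2\sinh\frac{x_2}2\Big|=\nu(b(w))\ge E.
\end{equation}
For the last statement, note that $p(\tau w)=(x_2,x_1)$ and $p(\tau\bar w)=-(x_2,x_1)$.
\end{proof}

\section{Families with few indecomposable elements}\label{sect:fam}

\subsection{Proof of Theorem \ref{thm:fam}}
Let $K=F(\eps)$ and $\OO=\OO_F[\eps]$. As $T\ge3$, the element $\eps$ is a totally positive unit. Choose the embeddings so that $u_1>1$ and $\eps_1=\eps_2>1$. Since $u+u^{-1}>T$, we have
\[
u_1>\eps_1>1>\eps_1^{-1}>u_2.
\]
Put $\eta:=u-\eps$. Then
\[
\eta\bar\eta=u(u+u^{-1}-T)=u,
\]
so $\eta$ is a unit of $\OO$. The conjugates $\eta_1,\bar\eta_1$ are positive, and $\eta_2,\bar\eta_2$ are negative. The inequalities above also give $p(\eta)_1<0<p(\eta)_2$, while $p(\eps)$ has positive coordinates. So $p(\eps)$ and $p(\eta)$ are linearly independent.

Let $G$ be the group generated by $\eps$ and $\eta$. The plane is covered by the $p(G)$-translates of the two triangles with vertices $p(1),p(\eps),p(\eta)$ and $p(\eps),p(\eta),p(\eps\eta)$. The endpoints of each edge are $p(w),p(w')$, where $\{w,w'\}$ is a multiple by an element of $G$ of one of the pairs
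\[
\{1,\eps\},\qquad\{1,\eta\},\qquad\{\eps,\eta\}.
\]
Each of these pairs is an $\OO_F$-basis of $\OO$, the last one because $\eps+\eta=u\in\OO_F^\times$. Hence so is $\{w,w'\}$.

We claim that any triangle is covered by the three closed rectangles having its edges as diagonals. Indeed, consider the point whose coordinates are the medians of the coordinates of the three vertices. It belongs to all three rectangles. Their union is therefore star-shaped about this point, and since the union contains the boundary of the triangle, it contains the triangle.

Now let $\alpha\in\OO$ be totally positive. By the claim, there is a basis $w,w'\in G$ such that $p(\alpha)_i$ lies weakly between $p(w)_i$ and $p(w')_i$ for $i=1,2$. Write
\[
\alpha=xw+x'w',\qquad x,x'\in\OO_F.
\]
For each $i$, the vectors $(|w_i|,|\bar w_i|)$ and $(|w'_i|,|\bar w'_i|)$ are linearly independent, and $(\alpha_i,\bar\alpha_i)$ lies in the closed cone that they span. They agree up to sign with $(w_i,\bar w_i)$ and $(w'_i,\bar w'_i)$. It follows that each of $xw$ and $x'w'$ is totally positive or zero.

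If $\alpha$ is indecomposable, then one of the two terms vanishes. Since $\eps$ and $\eta^2$ are totally positive, we may assume after multiplication by a totally positive unit that $\alpha=x$ or $\alpha=x\eta$, with $x\in\OO_F$. The signature of $x$ is $(+,+)$ in the first case and $(+,-)$ in the second. A decomposition of $x$ within its quadrant would give a decomposition of $\alpha$, so the first bound follows.

If $F$ has a unit of norm $-1$, then it has a unit $\theta$ of signature $(+,-)$. The unit $\theta\eta$ is totally positive, so the second case reduces to the first. \qed

\begin{expl}
For $u=2+\sqrt3$ and $u=3+2\sqrt2$ the order $\OO_F[\eps]$ is maximal, and we obtain $\iota(\Q(\sqrt3,\sqrt5))\le3$ and $\iota(\Q(\sqrt2,\sqrt{21}))\le2$. The computations in \cite[Section 5]{Man} show that both bounds are attained.
\end{expl}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Take $F=\Q(\sqrt5)$ and $u=\varphi^{12k}$, so that $T=\Luc_{12k}-1$ and $T^2-4=d_k$. The number $\Luc_{12k}=5\Fib_{6k}^2+2$ is even. Hence $T$ is odd, $d_k\equiv1\pmod4$ and $d_k\equiv2\pmod5$. In particular $\eps\notin F$ and $\OO_F[\eps]=\OO_k$. Since $\iota(F)=1$ and $\varphi$ has norm $-1$, Theorem \ref{thm:fam} gives $\iota(\OO_k)=1$. If $d_k$ is squarefree, then $5$ and $d_k$ are coprime fundamental discriminants, so $\OO_k$ is maximal and $\Delta_{K_k}=25d_k^2$.

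Finally, we have $d_k=(y^2-1)(y^2-5)$ with $y=\Luc_{6k}$. For fixed $d\ne0$, the equation $dx^2=(y^2-1)(y^2-5)$ has finitely many integer solutions, by Siegel's theorem on integral points on curves of positive genus. So each field occurs for only finitely many $k$. \qed

\subsection{Proof of Theorem \ref{thm:exp}}
Let $g\in\Z[x]$ have no repeated root, and suppose that no square of a prime divides all its values. Then $g(x)$ is squarefree for infinitely many $x\in\N$, provided that all irreducible factors of $g$ have degree at most $3$ (see \cite{Hooley,BB}). Under the $abc$ conjecture the restriction on the degrees can be dropped \cite{Granville}.

Fix a positive integer $n\equiv3\pmod6$. Define $P_n\in\Z[t]$ by $P_n(\theta+\theta^{-1})=\theta^n+\theta^{-n}$, and put
\[
f(t):=(t^2-4)(P_n(t)-3)(P_n(t)+1).
\]
The critical values of $P_n$ are $\pm2$, and $P_n(\pm2)=\pm2$, so $f$ has no repeated root. Also $P_n(1)=-2$, so $f(1)=-15$. We apply the results above to $g(x)=f(2x+1)$. They show that $f(t)$ is squarefree for infinitely many odd $t\ge3$, unconditionally if $n=3$, and under the $abc$ conjecture in general.

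For such $t$, let $\theta$ be a root of $x^2-tx+1$, and take $F=\Q(\theta)$ and $u=\theta^n$. Then $T=P_n(t)-1$ is odd, and $t^2-4$ and $T^2-4$ are coprime fundamental discriminants. So $K=F(\eps)$ satisfies $\OO_K=\OO_F[\eps]$ and $\Delta_K=f(t)^2\asymp t^{4n+4}$.

The quadrant $(+,+)$ is covered by the cones spanned by the $\Z$-bases $\theta^j,\theta^{j+1}$ of $\OO_F$, so $\iota(F)=1$. Multiplying these cones by $\pm(\theta-1)$, we cover the quadrant $(+,-)$ by cones whose generators span sublattices of index $|\NN_{F/\Q}(\theta-1)|=t-2$. An indecomposable element of such a cone is a generator, or one of the $t-3$ nonzero points of the half-open fundamental parallelogram. Hence $\iota^-(F)\le t-2$, and Theorem \ref{thm:fam} gives
\[
\iota(K)\le t-1\ll\Delta_K^{1/(4n+4)}.
\]
Taking $n=3$, respectively $n$ large, proves the theorem. \qed

\section{A lower bound for the number of indecomposable elements}\label{sect:low}

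In this section and the next, $F$ is the quadratic subfield of smallest discriminant. Since $\Delta_K$ is the product of the three quadratic discriminants, we have $\Delta_K\ge D^3$. Together with \eqref{eq:A}, this gives
\begin{equation}\label{eq:sizes}
E\ge\sqrt D\ge\sqrt5,\qquad V\ge D,\qquad AV\le E^3.
\end{equation}
We first show that it suffices to count modulo the units of $F$.

\begin{prp}\label{prp:count}
The indecomposable elements $\beta\in\OO_K^+$ with $\nu(\beta+\bar\beta)\le E^5$ form at most $121\,\iota(K)$ orbits under $\OO_F^{\times,+}$.
\end{prp}
\begin{proof}
As $\NN_{K/\Q}(\beta)\ge1$, equation \eqref{eq:sinh} gives $e^{\|p(\beta)\|/2}\le E^5$, that is, $\|p(\beta)\|\le5\ell$. If two such elements are equivalent under $\OO_K^{\times,+}$ but not under $\OO_F^{\times,+}$, then their images under $p$ are at distance at least $\ell$, by Lemma \ref{lem:gap}. A ball of radius $11\ell/2$ contains at most $121$ disjoint open balls of radius $\ell/2$.
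\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
We may assume that $D$ is large. We distinguish two cases.

First suppose $A\le D^{1/20}$. By Lemma \ref{lem:cf}(2), there are $\gg\log D$ signed indecomposable elements $b$ with
\[
2A^2\sqrt D<b_1\le A^2D^{3/4},\qquad\nu(b)\le AV/4.
\]
They are inequivalent under $\OO_F^{\times,+}$, since a totally positive unit $u\in\OO_F$ with $u_1>1$ satisfies $u_1>u_1-u_2\ge\sqrt D$. For each of them, $\kappa=m/(2\nu(b))\ge A^{-2}$. Hence
\[
\kappa b_1>2\sqrt D>\sqrt D+1,\qquad\kappa|b_2|\ge\frac{m}{A^2b_1}\ge\frac{V}{A^5D^{3/4}}\ge1.
\]
By Lemma \ref{lem:box}, we can lift $b$ to some $\alpha\in\OO_K^+$ with $c(\alpha)_i\le\kappa|b_i|$. Lemma \ref{lem:lift} then gives an indecomposable $\beta\preceq\alpha$ with $b(\beta)=b$. As $\kappa\le\frac12$, we have $\nu(\beta+\bar\beta)\le4\nu(b)\le E^3$. So Proposition \ref{prp:count} gives $\iota(K)\gg\log D$.

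Now suppose $A>D^{1/20}$. Choose $e\in\fb$ with $\nu(e)=m$, and use on $\fb$ the coordinates
\[
x(b)=b_1/e_1,\qquad y(b)=-b_2/e_2.
\]
In these coordinates $\fb$ has covolume $A$ and contains the primitive vector $(1,-1)$. Thus the set of values of $x+y$ is $A\Z$, and there are at least $A-1$ elements $b$ with
\[
x(b)+y(b)=A,\qquad x(b)>0,\qquad y(b)>0.
\]
Put $\rho=\sqrt{2A}$. Then $2\rho<A$, and $\rho^2m=2V\ge2D$. By Lemma \ref{lem:box}, each such $b$ has a lift $\alpha\in\OO_K^+$ with $c(\alpha)_i<\rho|e_i|$.

Write $\alpha$ as a sum of indecomposable elements. For some summand $\beta$, the element $b'=b(\beta)$ satisfies $x(b')+y(b')\ge A$. By \eqref{eq:sum},
\[
x(b')<x(b)+\rho,\qquad y(b')<y(b)+\rho.
\]
Hence $x(b')+y(b')=A$ and $|x(b')-x(b)|<\rho$. As $b$ varies, we therefore obtain at least $(A-1)/(2\rho+1)\gg\sqrt A$ distinct elements $b'$ on the line $x+y=A$. An orbit of $\OO_F^{\times,+}$ lies on a hyperbola, so it contains at most two of them. Finally,
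\[
\nu(\beta+\bar\beta)\le m(A+2\rho)^2\le4AV\le E^5
\]
by \eqref{eq:sizes}. Proposition \ref{prp:count} gives $\iota(K)\gg\sqrt A>D^{1/40}\gg\log D$.
\end{proof}

\section{Biquadratic fields with one indecomposable element}\label{sect:one}

In this section we prove Theorem \ref{thm:main}(2). Suppose $\iota(K)=1$, so that every indecomposable element is a unit. By Theorem \ref{thm:log}, the field $F$ belongs to a fixed finite set. All implied constants below are therefore absolute. We assume throughout that $\Delta_K$ is sufficiently large, so that $E$ and $\ell$ are large as well.

\subsection{The shape of the unit lattice}
For $s\in\{+1,-1\}$, let $Q_s$ be the quadrant defined by $x_1>0$ and $sx_2>0$.

\begin{prp}\label{prp:shape}
For each $s$ there is $w_s\in\OO_K^{\times,+}$ such that the signed indecomposable elements of $\fb$ in $Q_s$ form the single orbit $\OO_F^{\times,+}b(w_s)$, and one of the following holds:
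\begin{enumerate}[label=\textup{(\Roman*)}]
\item $p(w_s)=(x,sx)$, with $x=\ell/2+O(1)$;
\item $p(w_s)=(3\ell/4,\,s\ell/4)+O(1)$.
\end{enumerate}
\end{prp}
\begin{proof}
Let $b\in Q_s$ be signed indecomposable. By \eqref{eq:A} and Lemma \ref{lem:cf}(1), we have $\nu(b)\asymp m\asymp E$. So we can choose a set $B$ of representatives of the $\OO_F^{\times,+}$-orbits of such elements with
\[
|b_1|\asymp|b_2|\asymp E^{1/2}=e^{\ell/4}\qquad(b\in B).
\]
Let $b\in B$ and $\lambda\in\{0,\ell/8\}$. By Lemma \ref{lem:box}, $b$ has a lift $\alpha\in\OO_K^+$ with
\[
c(\alpha)_1<\sqrt{2D}\,e^{-\lambda},\qquad c(\alpha)_2<\sqrt{2D}\,e^{\lambda}.
\]
Both bounds are $O(E^{1/4})$, so Lemma \ref{lem:lift} applies. It gives an indecomposable element, hence a unit, $w=w(b,\lambda)\preceq\alpha$ with $b(w)=b$. We have $p(w)\in Q_s$ and
\[
|p(w)_i|=\log\frac{|b_i|+c(w)_i}{c(w)_i}=\frac\ell4-\log c(w)_i+O(1).
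\]
Since $w$ has norm $1$, we also have $c(w)_1c(w)_2\asymp E^{-1}$. Therefore
\[
\|p(w)\|=\ell+O(1),\qquad|p(w)_1|\ge\frac\ell4+\lambda-O(1),\qquad|p(w)_2|\ge\frac\ell4-\lambda-O(1).
\]
With the notation $h(x):=\frac12(|x_1|-|x_2|)$, this implies
\begin{equation}\label{eq:h}
|h(p(w))-\lambda|\le\frac\ell4+O(1).
\end{equation}

Let $\Sigma$ consist of all the points $p(w(b,\lambda))$ and their images under the reflection $(x_1,x_2)\mapsto s(x_2,x_1)$. This reflection preserves $Q_s$ and changes the sign of $h$. By Lemma \ref{lem:gap}, we have $\Sigma\subseteq\Gamma$. Any $x,x'\in\Sigma$ satisfy $\|x-x'\|=2|h(x)-h(x')|+O(1)$, so the same lemma gives
\begin{equation}\label{eq:sep}
x\ne x'\implies|h(x)-h(x')|\ge\frac\ell2-O(1).
\end{equation}
By \eqref{eq:h}, we have $|h|\le3\ell/8+O(1)$ on all of $\Sigma$.

Take a point of $\Sigma$ obtained from $\lambda=0$. It satisfies $|h|\le\ell/4+O(1)$. If it has $h=0$, then by \eqref{eq:sep} it is the only point of $\Sigma$. Otherwise, comparison with its reflection in \eqref{eq:sep} shows that $|h|=\ell/4+O(1)$. In this case \eqref{eq:sep} leaves no room for a third point, so $\Sigma$ consists of this point and its reflection.

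Now take $\lambda=\ell/8$. By \eqref{eq:h}, we have $h(p(w(b,\lambda)))\ge-\ell/8-O(1)$. In either case, exactly one point of $\Sigma$ satisfies this inequality, and it has the form (I) or (II). Thus $p(w(b,\ell/8))$ does not depend on $b\in B$. The units $w(b,\ell/8)$ consequently lie in one coset of $\OO_F^{\times,+}$, and so $B$ has a single element $b$. We take $w_s=w(b,\ell/8)$.
\end{proof}

\begin{prp}\label{prp:tri}
We have $F=\Q(\sqrt5)$. For a suitable choice of $\tau$, there are $\eps\in\OO_K^{\times,+}$ and $u\in\OO_F^\times$ such that $\OO_K=\OO_F[\eps]$, the element $u-\eps$ lies in $\OO_F^\times\OO_K^{\times,+}$, and
\[
p(\eps)_1=p(\eps)_2=\frac\ell2+O(1),\qquad p(u-\eps)_1=\frac{3\ell}4+O(1).
\]
\end{prp}
\begin{proof}
Write $w_\pm$ for the units in Proposition \ref{prp:shape}. The signed indecomposable elements of any one quadrant generate the group $\fb$. Hence $\fb=\OO_Fb(w_\pm)$, and $\OO_K=\OO_F[w_\pm]$ by \eqref{eq:disc}. Dividing by $b(w_+)$, we see that every element of $\OO_F^+$ is a sum of totally positive units. Moreover $b(w_-)/b(w_+)$ is a unit of $F$ of norm $-1$, so all totally positive units of $F$ are squares. By the theorem of Siegel \cite{Siegel} quoted in the introduction, $F=\Q(\sqrt5)$.

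Suppose that both $w_+$ and $w_-$ are of type (I), say $p(w_+)=(x,x)$ and $p(w_-)=(y,-y)$. By \eqref{eq:disc} and \eqref{eq:unit}, we have $4\sinh^2(x/2)=E=4\sinh^2(y/2)$, so $x=y$. Then $(2x,0)\in\Gamma$, contrary to Lemma \ref{lem:gap}. If both are of type (II), then $\|p(w_+/w_-)\|=\ell/2+O(1)$, which also contradicts that lemma. So there is one unit of each type.

The other choice of $\tau$ changes the signs of the second coordinates of $b$ and $p$, and thus interchanges the two quadrants. We may therefore assume that $\eps:=w_+$ is of type (I) and $\omega:=w_-$ is of type (II). Then
\[
p(\omega/\eps)=\Big(\frac\ell4,-\frac{3\ell}4\Big)+O(1)=p(\tau\bar\omega)+O(1).
\]
By Lemma \ref{lem:gap}, the points $p(\omega/\eps)$ and $p(\tau\bar\omega)$ are equal, so $\omega/\eps\in\OO_F^\times\,\tau\bar\omega$. The conjugate $\tau\bar\omega$ of $\omega$ generates $\OO_K$ over $\OO_F$, hence so does $\omega/\eps$. Thus each of $\{1,\eps\}$, $\{1,\omega\}$ and $\{\eps,\omega\}$ is an $\OO_F$-basis of $\OO_K$. If we write $\omega=a-a'\eps$ with $a,a'\in\OO_F$, it follows that $a$ and $a'$ are units. We take $u=a/a'$.
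\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}
Let $\eps$ and $u$ be as in Proposition \ref{prp:tri}. The totally positive unit $\eps\bar\eps$ is a square in $F$. We divide $\eps$ and $u$ by a square root of it, so that $\eps\bar\eps=1$. This does not change $\OO_F[\eps]$, $p(\eps)$ or $p(u-\eps)$, although $\eps$ may cease to be totally positive. Put
\[
T:=\eps+\bar\eps\in\OO_F,\qquad v:=u+u^{-1}-T.
\]
Then $uv=(u-\eps)(u-\bar\eps)$ is a totally positive unit, so $v\in\OO_F^\times$. By \eqref{eq:sinh},
\begin{equation}\label{eq:Tuv}
|T_1|=|T_2|\asymp E^{1/2},\qquad u_1v_1=\frac{T_1^2-4}{4\sinh^2(p(u-\eps)_1/2)}\asymp E^{-1/2}.
\end{equation}

We first show that $v$ is bounded. For one index $i$ we have $|v_i|\le1$, and hence $|u_i+u_i^{-1}|\asymp E^{1/2}$. As $|u_1u_2|=1$, this gives $|u_1|\asymp E^{1/2}$ or $|u_1|\asymp E^{-1/2}$. In particular $|v_1|,|v_2|\ll E^{1/2}$. In the first case, \eqref{eq:Tuv} would give $|v_2|=|v_1|^{-1}\asymp E$, which is impossible. So the second case holds, and $|v_1|\asymp|v_2|\asymp1$.

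Since $|T_1|=|T_2|$, the element $T$ belongs to $\Z$ or to $\sqrt5\,\Z$. Likewise $u+u^{-1}$ belongs to $\Z$ if $u$ has norm $1$, and to $\sqrt5\,\Z$ if $u$ has norm $-1$. Both elements have size $\asymp E^{1/2}$, and their difference $v$ has bounded conjugates. They must therefore belong to the same one of these two groups, which then contains $v$. There are no units in $\sqrt5\,\Z$. Hence $T\in\Z$, $v=\pm1$, and $u$ has norm $1$. Changing the signs of both $\eps$ and $u$ if necessary, we obtain $u=\varphi^{\pm2n}$ with $n\in\N$. Since $uv\succ0$, we have $v=1$, that is,
\[
T=\Luc_{2n}-1.
\]

It remains to use that $\OO_F[\eps]$ is maximal. Its intersection with $\Q(\eps)$ is $\Z[\eps]$, so $T^2-4$ is a fundamental discriminant. Also $\Delta_K=25(T^2-4)^2$, so the third quadratic subfield has discriminant $5(T^2-4)$. Hence $5\nmid T^2-4$.

If $n$ is odd, then $\Luc_{2n}=5\Fib_n^2-2$ gives $T\equiv2\pmod5$, a contradiction. So $n$ is even, and $T=\Luc_n^2-3$. If $3\nmid n$, then $\Luc_n$ is odd, so $T\equiv6\pmod8$ and $16\mid T^2-4$, again a contradiction. Thus $n=6k$ for some $k\in\N$. Then $T^2-4=d_k$ is an odd fundamental discriminant, hence squarefree, and $K=K_k$. \qed

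\section{Squarefree values}\label{sect:sqf}

We finish with the sieve argument for Theorem \ref{thm:wss}. A similar link between Wieferich primes and squarefree values of an exponential sequence was studied by Granville and Soundararajan \cite{GS}.

\begin{proof}[Proof of Theorem \ref{thm:wss}]
We use two standard facts. First, $a\mid\Fib_n$ if and only if $z(a)\mid n$. Second, for a prime $q$ we have $z(q^2)=z(q)$ if $q$ is a Wall--Sun--Sun prime, and $z(q^2)=qz(q)$ otherwise. From $q\le\Fib_{z(q)}$ we get $z(q)\gg\log q$. By partial summation, the counting hypothesis in the theorem therefore implies the convergence hypothesis. As $\sum_q1/(q\log q)$ converges, the latter gives
\begin{equation}\label{eq:conv}
\sum_{q\text{ prime}}\frac1{z(q^2)}<\infty.
\end{equation}

Binet's formulae give
\[
\Luc_{12k}-3=\Luc_{6k-1}\Luc_{6k+1},\qquad\Luc_{12k}+1=\Fib_{18k}/\Fib_{6k}.
\]
The two left-hand sides are odd and differ by $4$, so they are coprime. Also $\Luc_{6k-1}$ and $\Luc_{6k+1}$ are coprime, and $\Luc_n\mid\Fib_{2n}$. Hence, if $q^2\mid d_k$ for a prime $q$, then $q$ is odd and
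\begin{equation}\label{eq:div}
z(q^2)\ \text{ divides one of }\ 2(6k-1),\quad2(6k+1),\quad18k.
\end{equation}

By \eqref{eq:conv}, we can fix $P\ge7$ such that the sum of $1/z(q^2)$ over the primes with $z(q^2)>P$ is less than $1/108$. Let $M$ be the square of the product of the primes up to $P$, and consider
\[
k=1+Mj,\qquad0\le j<J.
\]
The parts of $6k-1$, $6k+1$ and $k$ composed of primes up to $P$ are $5$, $7$ and $1$ respectively.

Suppose $q^2\mid d_k$, and write $z(q^2)=z'z''$, where $z'$ is the part composed of primes up to $P$. By \eqref{eq:div}, $z'$ divides $10$, $14$ or $18$, and $z''$ divides $6k-1$, $6k+1$ or $k$. None of
\[
\Fib_{10}=5\cdot11,\qquad\Fib_{14}=13\cdot29,\qquad\Fib_{18}=2^3\cdot17\cdot19
\]
is divisible by the square of an odd prime. So $z''>1$, and hence $P<z(q^2)\le18MJ$. Since $z''$ is coprime to $6M$, the number of $j$ for which a given $q^2$ divides $d_k$ is at most
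\[
3\Big(\frac J{z''}+1\Big)\le\frac{54J}{z(q^2)}+3.
\]
By \eqref{eq:conv}, there are $o(J)$ primes with $z(q^2)\le18MJ$. Summing over $q$, we find that $d_k$ is squarefree for at least $J/2-o(J)$ values of $j$.

Thus the set of $k$ with $d_k$ squarefree has positive lower density. The corresponding fields are distinct, and $\log\Delta_{K_k}\asymp k$. The lower bound in the theorem now follows from Theorem \ref{thm:main}(1), and the upper bound from Theorem \ref{thm:main}(2).
\end{proof}

\end{document}
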